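\documentclass[a4paper,11pt]{article}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,cite}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=2.2em,itemsep=0.12em,topsep=0.25em}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\proofpart}[1]{\par\smallskip\noindent\emph{#1.}\quad}

\title{A short proof of degree-list Kempe equivalence\\ for 3-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $3$-connected graph that is not complete and is not the triangular prism, and give each vertex $v$ a list of at least $d_G(v)$ colors. Wang recently proved that $G$ can be colored from these lists and that any two such colorings are joined by Kempe changes respecting the lists, as conjectured by Chakraborty, Feghali and Mahmoud. We give a short proof. When the lists are not all equal, it compares precolorings of two vertices and ends with a pigeonhole argument. We also give a short argument for equal lists, so no earlier theorem on Kempe equivalence is assumed.
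\end{abstract}
\noindent\textbf{Mathematics Subject Classification (2020)}: 05C15.

\noindent\textbf{Keywords}: Kempe change; list coloring; degree-assignment; reconfiguration.

\section{Introduction}\label{sec:introduction}

We consider finite simple graphs and proper colorings only. The neighborhood and the degree of a vertex $v$ are $N(v)$ and $d(v)$, with a subscript if the graph has to be named. Given a finite list of colors $L(v)$ for each vertex $v$, an \emph{$L$-coloring} is a coloring $\varphi$ with $\varphi(v)\in L(v)$ for all $v$. We say that $v$ \emph{lists} the colors of $L(v)$, and we call $L$ a \emph{degree-assignment} if $|L(v)|\ge d(v)$ for all $v$. When every list is $\{1,\ldots,k\}$ we speak of \emph{$k$-colorings}.

For distinct colors $a,b$, an \emph{$(a,b)$-chain} of a coloring is a component of the subgraph induced by the vertices with these two colors. Swapping $a$ and $b$ on one chain is a \emph{Kempe change}. Applied to an $L$-coloring, the change is \emph{$L$-valid} if the result is an $L$-coloring, that is, if every vertex of the chain lists both $a$ and $b$. For example, giving one vertex a new color that it lists and that no neighbor uses is an $L$-valid change. Two $L$-colorings are \emph{$L$-equivalent} if a sequence of $L$-valid changes leads from one to the other, and the classes of this relation are the \emph{Kempe classes}. As in~\cite{CM}, a graph is \emph{$L$-swappable} if it has exactly one Kempe class; in particular, it then has an $L$-coloring.

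For ordinary colorings, Las Vergnas and Meyniel~\cite{LVM} showed that the $k$-colorings of a $(k-1)$-degenerate graph form one Kempe class. Mohar~\cite{Mohar} conjectured the same for connected noncomplete $k$-regular graphs with $k\ge3$. The triangular prism $K_2\square K_3$ is a counterexample, and it is the only one, by work of Feghali, Johnson and Paulusma~\cite{FJP} for $k=3$ and of Bonamy, Bousquet, Feghali and Johnson~\cite{BBFJ} for $k\ge4$.

Cranston and Mahmoud~\cite{CM} extended these results to arbitrary lists of size $k$. They asked which graphs are $L$-swappable for every degree-assignment $L$, and observed that cycles are not. Chakraborty, Feghali and Mahmoud~\cite{CFM} showed that noncomplete $4$-connected graphs are, and conjectured the following statement, which was proved by Wang~\cite{Wang}.

\begin{theorem}[Wang~\cite{Wang}]\label{thm:main}
Let $L$ be a degree-assignment on a $3$-connected graph $G$. If $G$ is not complete and is not $K_2\square K_3$, then $G$ has an $L$-coloring and any two $L$-colorings of $G$ are $L$-equivalent.
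\end{theorem}

Neither exception can be dropped: $K_n$ has no $(n-1)$-coloring, and the $3$-colorings of the prism form two Kempe classes (see~\cite{FJP}).

We give a much shorter proof of Theorem~\ref{thm:main}. Like~\cite{CFM,Wang}, we start from a fact found in~\cite{CM}: if $x$ lists a color $a$ that one of its neighbors does not, then all colorings giving $a$ to $x$ lie in one class. The proofs in~\cite{CFM,Wang} fix such a vertex and work to clear the obstructions to one Kempe change there, in order of their distance from it. In~\cite{Wang} this takes a long analysis of the blocks of uncolorable Gallai trees, together with results of~\cite{CM} on induced theta graphs and subdivisions of $K_4$. We fix only the color $a$ and consider all such vertices $x$ together. Every class is attached to one of them. If there are at least three, and two classes exist, then a second color that is missing from some list links the classes; in the absence of such a color, two Kempe changes are obstructed at the same vertex, which can then be recolored.

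The proofs in~\cite{CFM,Wang} quote the theorem on regular graphs when all lists are equal. We could do the same, but a short direct argument is available. The only results we quote are the classical Theorems~\ref{thm:gallai} and~\ref{thm:ckl}, neither of which concerns Kempe changes.

Section~\ref{sec:tools} proves the elementary lemmas we need, all essentially known. Unequal lists are treated in Section~\ref{sec:unequal} and equal lists in Section~\ref{sec:equal}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main-proof}.

\section{List-coloring tools and notation}\label{sec:tools}

A connected graph is a \emph{Gallai tree} if each of its blocks is complete or an odd cycle.

\begin{theorem}[Borodin~\cite{Borodin}; Erd\H{o}s, Rubin and Taylor~\cite{ERT}]\label{thm:gallai}
A connected graph that is not a Gallai tree has an $L$-coloring for every degree-assignment $L$. In particular (Brooks' theorem), every connected cubic graph other than $K_4$ has a $3$-coloring.
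\end{theorem}

\begin{theorem}[Chartrand, Kaugars and Lick~\cite{CKL}]\label{thm:ckl}
Every $3$-connected graph $G$ of minimum degree at least $4$ has a vertex $v$ such that $G-v$ is $3$-connected.
\end{theorem}

For the rest of this section, $L$ is a degree-assignment on a graph $G$. A vertex $v$ has \emph{surplus} if $|L(v)|>d(v)$. The next lemma is the list version, given in~\cite{CM}, of the argument of Las Vergnas and Meyniel~\cite{LVM}.

\begin{lemma}\label{lem:surplus}
If every component of $G$ has a vertex with surplus, then $G$ is $L$-swappable.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$, the empty graph being trivial. Let $v$ have surplus. Its neighbors have surplus in $G-v$, so $G-v$ is $L$-swappable by induction. Every $L$-coloring of $G-v$ extends to $v$, and any two of its extensions differ by recoloring $v$. It therefore suffices to show that a valid change on an $(a,b)$-chain $K$ of $G-v$ is induced by a valid change in some extension.

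If a color of $L(v)\setminus\{a,b\}$ is unused on $N(v)$, give it to $v$; then $K$ is a chain of $G$. Otherwise take any extension. The number of neighbors of $v$ colored $a$ or $b$ is at most
\[
d(v)-|L(v)\setminus\{a,b\}|<|L(v)\cap\{a,b\}|.
\]
So either $v$ has no such neighbor, or it has exactly one and lists both $a$ and $b$. In both cases the chain of $G$ containing $K$ has vertex set $V(K)$ or $V(K)\cup\{v\}$, and swapping it is valid.
\end{proof}

If $\pi$ is an $L$-coloring of the subgraph induced by a set $U$, put $L_\pi(w)=L(w)\setminus\pi(N(w)\cap U)$ for $w\notin U$. This is a degree-assignment on $G-U$, and its colorings correspond to the extensions of $\pi$ to $L$-colorings of $G$. Precolorings are used as follows in~\cite{CM,CFM}.

\begin{lemma}\label{lem:precolor}
In each of the following cases, $\pi$ extends to an $L$-coloring of $G$, and all its extensions are $L$-equivalent.
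\begin{enumerate}
\item $G-U$ is $L_\pi$-swappable.
\item $G$ is $3$-connected, $|U|\le2$, and some vertex $w\notin U$ has either a neighbor in $U$ whose color is not in $L(w)$, or two neighbors in $U$ with the same color.
\end{enumerate}
\end{lemma}

\begin{proof}
If a change on an $(a,b)$-chain $K$ of $G-U$ is $L_\pi$-valid, then $a,b\in L_\pi(u)$ for all $u\in V(K)$. Hence no neighbor of $K$ in $U$ is colored $a$ or $b$, and $K$ is also a chain of $G$. This proves (i). In (ii), the graph $G-U$ is connected and $w$ has surplus with respect to $L_\pi$, so Lemma~\ref{lem:surplus} and (i) apply.
\end{proof}

Following~\cite{CFM}, a color $a\in L(x)$ is \emph{special for $x$} if some neighbor of $x$ does not list $a$. We call such a neighbor a \emph{witness} for $(x,a)$. Let $X_a$ be the set of vertices for which $a$ is special, and call $a$ \emph{special} if $X_a\ne\varnothing$. Let $\cF(x,a)$ be the set of $L$-colorings giving $a$ to $x$.

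Suppose that $G$ is $3$-connected and $x\in X_a$. By Lemma~\ref{lem:precolor}(ii) with $U=\{x\}$, the set $\cF(x,a)$ is nonempty and lies in one Kempe class. We denote this class by $[x,a]$. Parts (ii) and (iii) below come from~\cite{CFM}.

\begin{lemma}\label{lem:special}
Let $G$ be $3$-connected, let $x\in X_a$, and let $w$ be a witness for $(x,a)$.
\begin{enumerate}
\item If $y\notin\{x,w\}$ and $b\in L(y)\setminus\{a\}$, then $\cF(x,a)\cap\cF(y,b)\ne\varnothing$.
\item If $y\in X_a$ is not adjacent to $x$, then $[x,a]=[y,a]$.
\item If $\varphi$ is an $L$-coloring outside $[x,a]$, then $\varphi(x)\ne a$, and the $(a,\varphi(x))$-chain containing $x$ has an edge $zt$ with $\varphi(z)\notin L(t)$. In particular, $\varphi(z)$ is special for $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii), give $a$ to $x$, give $b$ (respectively $a$) to $y$, and extend by Lemma~\ref{lem:precolor}(ii). In (iii), $\varphi\notin\cF(x,a)$, and swapping the chain is not valid, since it would lead into $\cF(x,a)$. So some vertex $t\ne x$ of the chain does not list the color it would receive. Take for $z$ any neighbor of $t$ in the chain.
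\end{proof}

\section{Unequal lists}\label{sec:unequal}

\begin{proposition}\label{prop:unequal}
Let $L$ be a degree-assignment on a $3$-connected graph $G$. If the lists are not all equal, then $G$ is $L$-swappable.
\end{proposition}

We fix such $G$ and $L$ throughout this section.

\subsection{Reduction to the classes of one color}

\begin{lemma}\label{lem:link}
Let $a\ne b$ and $y\in X_b$. Then $[x,a]=[y,b]$ for all but at most one $x\in X_a$.
\end{lemma}

\begin{proof}
Suppose that $a\in L(y)$, and let $x\in X_a\setminus\{y\}$. Then $y$ is not a witness for $(x,a)$, so $\cF(x,a)$ meets $\cF(y,b)$ by Lemma~\ref{lem:special}(i). Suppose instead that $a\notin L(y)$, and fix a witness $w$ for $(y,b)$. Then $y\notin X_a$, so Lemma~\ref{lem:special}(i), applied to $(y,b)$, shows that $\cF(y,b)$ meets $\cF(x,a)$ for every $x\in X_a\setminus\{w\}$.
\end{proof}

Since $G$ is connected and the lists are not all equal, some color is special. Hence an $L$-coloring exists. Choose a special color $a$ with $|X_a|$ minimum, and write $X=X_a$.

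The set $X$ separates the other vertices listing $a$ from the nonempty set of vertices not listing $a$. By $3$-connectivity,
\begin{equation}\label{eq:small}
\text{if $|X|\le2$, then no vertex outside $X$ lists $a$.}
\end{equation}
If $X=\{x\}$, then in any $L$-coloring we can recolor $x$ with $a$, so $[x,a]$ is the only class. Assume from now on that $|X|\ge2$.

By Lemma~\ref{lem:special}(iii), every $L$-coloring belongs to $[y,b]$ for some color $b$ and some $y\in X_b$. If $b\ne a$, Lemma~\ref{lem:link} gives $x\in X$ with $[y,b]=[x,a]$. Thus
\begin{equation}\label{eq:all}
\text{every Kempe class is $[x,a]$ for some $x\in X$.}
\end{equation}
It remains to show that $[x,a]$ does not depend on $x\in X$.

\subsection{Comparing the classes}

\proofpart{Case 1: $X=\{x,y\}$}
By Lemma~\ref{lem:special}(ii) we may assume that $xy$ is an edge. The graph $G-xy$ is $2$-connected, is not complete, and has a vertex of degree at least $3$, so it is not a Gallai tree. By~\eqref{eq:small}, removing $a$ from all lists leaves a degree-assignment on $G-xy$. Theorem~\ref{thm:gallai} therefore gives an $L$-coloring $\psi$ of $G-xy$ that does not use $a$. Recoloring $x$ with $a$ turns $\psi$ into an $L$-coloring $\psi_x\in\cF(x,a)$ of $G$. Define $\psi_y\in\cF(y,a)$ in the same way.

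If $\psi(x)\ne\psi(y)$, then $\psi$ is an $L$-coloring of $G$, one change away from each of $\psi_x$ and $\psi_y$. If $\psi(x)=\psi(y)=b$, then the edge $xy$ is an $(a,b)$-chain of $\psi_x$, and swapping it gives $\psi_y$. Either way $[x,a]=[y,a]$.

\proofpart{Case 2: $|X|\ge3$ and some color $b\ne a$ is special}
Let $x,x'\in X$. By Lemma~\ref{lem:link} with the roles of $a$ and $b$ exchanged, at most one $y\in X_b$ has $[y,b]\ne[x,a]$, and at most one has $[y,b]\ne[x',a]$. Since $|X_b|\ge|X|\ge3$, some $y\in X_b$ satisfies $[x,a]=[y,b]=[x',a]$.

\proofpart{Case 3: $|X|\ge3$ and $a$ is the only special color}
Suppose that there are at least two Kempe classes. Choose a class $\cQ$ for which
\[
A=\{x\in X:[x,a]=\cQ\}
\]
is smallest, and put $B=X\setminus A$. By~\eqref{eq:all} we have $1\le|A|\le|B|$, and so $|B|\ge2$. By Lemma~\ref{lem:special}(ii), every vertex of $A$ is adjacent to every vertex of $B$.

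Choose $\varphi\in\cQ$ for which $Z=\{x\in X:\varphi(x)=a\}$ is smallest. Note that $Z\subseteq A$. We claim that $|Z|<|B|$. This is clear if $|A|=1$. Otherwise take distinct $x,x'\in A$. As $x'$ lists $a$, it is not a witness for $(x,a)$, so by Lemma~\ref{lem:special}(i) some coloring in $\cF(x,a)\subseteq\cQ$ does not give $a$ to $x'$. Hence $|Z|<|A|\le|B|$.

Let $y\in B$. Since $\varphi\notin[y,a]$, Lemma~\ref{lem:special}(iii) gives an edge $z_yt_y$ in an $(a,\varphi(y))$-chain such that $\varphi(z_y)\notin L(t_y)$. The only special color is $a$, so
\[
z_y\in Z,\qquad \varphi(t_y)=\varphi(y),\qquad a\notin L(t_y).
\]
Because $|Z|<|B|$, there are distinct $y,y'\in B$ with $z_y=z_{y'}$; call this vertex $z$. It is adjacent to $y$, $y'$, $t_y$ and $t_{y'}$. The vertices $t_y,t_{y'}$ do not list $a$, so they lie outside $\{y,y'\}$. Thus the colors of $y$ and $y'$ both appear on $N(z)\setminus\{y,y'\}$, and at most $d(z)-2$ colors appear on $N(z)$. Some color of $L(z)\setminus\{a\}$ is therefore unused on $N(z)$. Giving it to $z$ produces a coloring in $\cQ$ with smaller $Z$, a contradiction.

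\smallskip
This completes the proof of Proposition~\ref{prop:unequal}.\hfill$\square$

\section{Equal lists}\label{sec:equal}

The following is the $3$-connected case of the theorems of~\cite{FJP,BBFJ}. We reprove it so that the proof of Theorem~\ref{thm:main} does not depend on them.

\begin{proposition}\label{prop:equal}
Let $G$ be $3$-connected and $k$-regular. If $G$ is not complete and is not $K_2\square K_3$, then its $k$-colorings form exactly one Kempe class.
\end{proposition}

Here $L(v)=\{1,\ldots,k\}$ for all $v$. Every Kempe change is valid, so permuting the colors does not change the class of a coloring.

\subsection{Degree at least four}

Let $k\ge4$. By Theorem~\ref{thm:ckl}, there is a vertex $v$ such that $G-v$ is $3$-connected. Let $\pi$ give color $1$ to $v$. Since $G$ is regular and not complete, $G-v$ contains both a neighbor and a nonneighbor of $v$, so the lists of $L_\pi$ are not all equal. By Proposition~\ref{prop:unequal} and Lemma~\ref{lem:precolor}(i), the set $\cF(v,1)$ is nonempty and lies in one class. Every $k$-coloring can be brought into $\cF(v,1)$ by permuting the colors.

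\subsection{Cubic graphs}

Let $k=3$. As in~\cite{FJP,BBFJ}, it suffices to find a vertex $v$ and a class $\cQ$ such that
\begin{equation}\label{eq:match}
\text{any two nonadjacent neighbors of $v$ share a color in some coloring in $\cQ$.}
\end{equation}
Indeed, any $3$-coloring $\varphi$ gives the same color to two neighbors $u,u'$ of $v$. After a permutation of the colors, $\varphi$ agrees on $\{u,u'\}$ with a coloring in $\cQ$, and then $\varphi\in\cQ$ by Lemma~\ref{lem:precolor}(ii).

\proofpart{$G$ has no triangle}
Take any vertex $v$, put $U=N(v)\cup\{v\}$, and let $\pi$ color $N(v)$ with $1$ and $v$ with $2$. An extension of $\pi$ to $G$ gives~\eqref{eq:match}, so suppose that some component $D$ of $G-U$ has no $L_\pi$-coloring. By Theorem~\ref{thm:gallai}, $D$ is a Gallai tree. By Lemma~\ref{lem:surplus}, no vertex of $D$ has two neighbors in $U$, so $D$ has minimum degree at least $2$. Hence each endblock of $D$, or $D$ itself if it has one block, is an odd cycle of length at least $5$. Each vertex of such a cycle that is not a cutvertex of $D$ sends one edge to $U$.

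Exactly six edges leave $U$, whereas two endblocks would need at least eight. So $D$ is a $5$-cycle and receives five of them. The sixth is the only edge between $U$ and some other component of $G-U$. It is a bridge of $G$, a contradiction.

\proofpart{$G$ has a triangle}
Let $T=\{x_1,x_2,x_3\}$ induce a triangle, let $y_i$ be the neighbor of $x_i$ outside $T$, and put $Y=\{y_1,y_2,y_3\}$. If $|Y|\le2$, then $3$-connectivity forces $V(G)=T\cup Y$, and the cubic graph $G$ is $K_4$. So $|Y|=3$, and contracting $T$ gives a connected simple cubic graph $G'$. As $G$ is not the prism, $G'\ne K_4$. By Theorem~\ref{thm:gallai}, both $G'$ and $G$ have $3$-colorings. Restrict these to $G-T$. The first uses at most two colors on $Y$. The second is not constant on $Y$, since all three colors appear on $T$.

Every component of $G-T$ meets $Y$, so by Lemma~\ref{lem:surplus} a sequence of Kempe changes in $G-T$ leads from the first restriction to the second. If $Y$ is monochromatic, then after one change it carries at most two colors. Hence the earliest coloring in the sequence that is not constant on $Y$ uses exactly two colors on $Y$. By symmetry, say that it gives $3$ to $y_1,y_2$ and $1$ to $y_3$.

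Extend it to $G$ by giving color $i$ to $x_i$. Now $x_1$ and $y_3$ share a color. The edge $x_1x_2$ is a $(1,2)$-chain, and after swapping it $x_2$ and $y_3$ share a color. (This last swap is also used in~\cite{FJP}.) Since $x_1$ and $x_2$ are adjacent, \eqref{eq:match} holds with $v=x_3$.

\smallskip
This completes the proof of Proposition~\ref{prop:equal}.\hfill$\square$

\section{Proof of the main theorem}\label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the lists are not all equal, apply Proposition~\ref{prop:unequal}. Otherwise all lists equal one set, of size $k$ say. If some vertex has degree less than $k$, apply Lemma~\ref{lem:surplus}. If none does, then $G$ is $k$-regular and Proposition~\ref{prop:equal} applies.
\end{proof}

\end{document}
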